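\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hall}{Hall}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\title{The Frattini argument for Hall subgroups\\ via Sylow $2$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Revin and Vdovin showed that, in a finite group $G$ with a $\pi$-Hall subgroup, each normal subgroup $A$ has a $\pi$-Hall subgroup $H$ with $G=AN_G(H)$. Their proof rests on the classification of Hall subgroups of simple groups. We give a proof that needs no classification of Hall subgroups of even order. It shows that, for $2\in\pi$, it is enough for a Sylow $2$-subgroup of $G$ to normalize a $\pi$-Hall subgroup of~$A$.
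\end{abstract}

\section*{Introduction}

All groups are finite, except for the algebraic and $2$-adic groups used in two proofs. The classical Frattini argument gives the factorization $G=AN_G(H)$ whenever $A\unlhd G$ and $H$ is a Sylow subgroup of $A$. Write $H^X=\{H^x\mid x\in X\}$. For any $H\leq A$, this factorization is equivalent to $H^G=H^A$, and we use the two forms interchangeably.

Fix a set $\pi$ of primes, with complement $\pi'$. A {\it $\pi$-Hall subgroup} is a $\pi$-subgroup whose index is a $\pi'$-number, and $\Hall_\pi(G)$ is the set of such subgroups of $G$. As in \cite{Hall}, $G\in E_\pi$ means that this set is nonempty, and $G\in C_\pi$ means that it is a single conjugacy class. Although $E_\pi\ne C_\pi$ in general, Revin and Vdovin \cite{Frat} obtained the following result.

\begin{Theo}\label{Main}
If $G\in E_\pi$ and $A\unlhd G$, then $G=AN_G(H)$ for some $H\in\Hall_\pi(A)$. For any such $H$ we have $N_G(H)\in E_\pi$ and $\Hall_\pi(N_G(H))\subseteq\Hall_\pi(G)$.
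\end{Theo}

For $2\notin\pi$ the factorization is immediate from Gross's theorem that Hall subgroups of odd order are conjugate \cite{Gross}. So the issue is the case $2\in\pi$. The proof in \cite{Frat}, the only one we know of, imports two results for it: the determination of the number of classes of Hall subgroups in almost simple groups \cite{Num}, and the existence criterion \cite{Ex}. Both depend on the classification of Hall subgroups of even order in the alternating, sporadic and Lie type groups. That classification occupies a long series of papers, surveyed and completed in \cite{Num}.

We dispense with both results and with that classification, by proving a statement better suited to induction.

\begin{Theo}\label{Two}
Let $2\in\pi$ and $A\unlhd G$. If a Sylow $2$-subgroup of $G$ normalizes a $\pi$-Hall subgroup of $A$, then some conjugacy class of $\pi$-Hall subgroups of $A$ is $G$-invariant.
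\end{Theo}

Suppose that $A$ is simple and the Sylow $2$-subgroup $P$ normalizes the Hall subgroup $H$. We do not have to identify $H$. It is enough to find {\it one} $P$-invariant subgroup $M$ with $H\leq M<A$ and $M^G=M^A$, since induction then applies to $M\unlhd N_G(M)$. In alternating and sporadic groups $M=H$ will do. In groups of Lie type we take a parabolic subgroup, the normalizer of $O_2(H)$, or a maximal $P$-invariant overgroup of $H$. Only triality needs an extra argument.

The proof still uses the classification of finite simple groups. Besides textbook material it quotes Gross's theorem and the known maximal subgroups of odd index (Lemma~\ref{Odd}), classified by Liebeck and Saxl \cite{LS} and Kantor \cite{Kantor}. Both are already ingredients of~\cite{Num}.

The reduction to simple groups is standard: it combines Chunikhin's extension argument (cf.\ \cite[Theorems C1, C2]{Hall} and \cite{Pron}) with the construction in \cite[Lemma~10]{Frat}. Sylow $2$-subgroups and their overgroups are used in a related way to study pronormality in \cite{VR,KMR}. For almost simple groups, a note in \cite[Section~3]{Ex} says that the failure of $E_\pi$ is always caused by a $2$-element; it appeals to the classification of Hall subgroups and omits the proof. That note anticipates Theorem~\ref{Two} and its following consequence.

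\begin{Cor}
Let $2\in\pi$, $A\unlhd G$, and let $P$ be a Sylow $2$-subgroup of $G$. Then $G\in E_\pi$ if and only if $G/A\in E_\pi$ and $AP\in E_\pi$.
\end{Cor}

\section{Preliminary results}

\begin{Lemma}\label{Basic}
{\rm(1)} If $A\unlhd G$ and $H\in\Hall_\pi(G)$, then $H\cap A\in\Hall_\pi(A)$ and $HA/A\in\Hall_\pi(G/A)$.

{\rm(2)} If each factor of a normal series of $G$ is a $\pi$- or a $\pi'$-group, then $G\in C_\pi$.

{\rm(3)} If $2\notin\pi$ and $G\in E_\pi$, then $G\in C_\pi$.
\end{Lemma}

\begin{proof}
Parts (1) and (2) are classical, see \cite{Hall}. Part (3) is \cite[Theorem~A]{Gross}.
\end{proof}

\begin{Lemma}\label{Norm}
Let $N\unlhd G$, $V\in\Hall_\pi(N)$ and $G=NN_G(V)$. If $X/N$ is a $\pi$-subgroup of $G/N$, then $N_X(V)\in C_\pi$ and $\Hall_\pi(N_X(V))\subseteq\Hall_\pi(X)$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{Basic}(2) to the series $1\leq V\leq N_N(V)\leq N_X(V)$. As $X=NN_X(V)$, the index $|X:N_X(V)|=|N:N_N(V)|$ is a $\pi'$-number.
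\end{proof}

For the rest of this section $S$ is a nonabelian simple group, and $\Gamma=O^2(\Aut(S))$ is the subgroup generated by its automorphisms of odd order. If $S$ is alternating, sporadic or the Tits group, then $\Gamma=S$.

Otherwise $S$ is of Lie type over $\mathbb F_q$, with $q$ a power of a prime $p$. The signs in $\PSL_n^\pm(q)$ and $E_6^\pm(q)$ distinguish untwisted and twisted groups, and $D_4(q)=\mathrm P\Omega_8^+(q)$. Let $\widehat S$ be the group of inner-diagonal automorphisms, $\Phi$ the cyclic group of field automorphisms as defined in \cite[Section~2.5]{GLS}, and $\varphi$ a generator of the odd part of $\Phi$. We need two standard facts \cite[Theorems 2.5.1, 2.5.12]{GLS}.

\begin{itemize}
\item[(A)] If $S\ne D_4(q)$, then $|\Aut(S):\widehat S\Phi|\leq2$. In particular, $\Gamma\leq\widehat S\Phi$ fixes every class of parabolic subgroups.
\item[(B)] If $S$ is none of $D_4(q)$, $E_6^\pm(q)$, $\PSL_n^\pm(q)$ with $n\geq3$, then $\Gamma=S\langle\varphi\rangle$.
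\end{itemize}
We write $q=q_0^m$, with $m$ odd and as large as possible. The next two lemmas are known, and we include their short proofs.

\begin{Lemma}[Tits]\label{Par}
Let $S$ be of Lie type, $U$ a Sylow $p$-subgroup of $S$, $B=N_S(U)$, and $U\leq H<S$. Then $\langle H,B\rangle$ is a proper parabolic subgroup. If $S$ is untwisted and $H\nleq B$, then $q+1$ divides~$|H|$.
\end{Lemma}

\begin{proof}
Let $J$ be the set of simple roots $a$ whose negative root subgroup $X_{-a}$ lies in $H$. As $H\ne S$, the corresponding parabolic subgroup $P_J\geq B$ is proper. We claim that $H\leq P_J$. By the Bruhat decomposition it suffices to consider $n\in H$ representing an element $w$ of the Weyl group. If $w\ne1$, choose a simple root $a$ with $w^{-1}(a)<0$. Then $X_{-a}\leq nUn^{-1}\leq H$, so $a\in J$. The reflection $w_a$ has a representative $n_a\in\langle X_a,X_{-a}\rangle\leq H\cap P_J$, and $w_aw$ is shorter than $w$. By induction on the length, $n_an\in P_J$, which proves the claim. Finally, if $H\nleq B$, there is some $a\in J$. In the untwisted case $\langle X_a,X_{-a}\rangle$ is $\SL_2(q)$ or $\PSL_2(q)$.
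\end{proof}

\begin{Lemma}\label{Cent}
Let $S\ne D_4(q)$ be of Lie type with $q$ odd. Then $E^\Gamma=E^S$ for every $2$-subgroup $E$ of~$S$.
\end{Lemma}

\begin{proof}
Let $Q\geq E$ be a Sylow $2$-subgroup of $S$. The group $D=SC_{\Aut(S)}(Q)$ does not depend on $Q$, so it is normal in $\Aut(S)$. It suffices to show that its index is a power of $2$, since then $\Gamma\leq D$.

The automorphism $\varphi$ centralizes the subgroup of the same type as $S$ over $\mathbb F_{q_0}$; for $S={}^3D_4(q)$ take $G_2(q_0)$ instead. This subgroup has odd index by the order formulas, because the numbers $(q^i\pm1)/(q_0^i\pm1)$ and $|{}^3D_4(q):G_2(q)|=q^6(q^8+q^4+1)$ are odd. Hence $\varphi\in D$.

By \cite[II.5.16]{SS}, the $2$-group $Q$ normalizes a Frobenius-stable maximal torus of the ambient adjoint algebraic group. Let $T\leq\widehat S$ be the group of fixed points of this torus, so that $\widehat S=ST$. Let $T_0$ be the odd part of the abelian group $T$. Coprime action gives $T_0=C_{T_0}(Q)[T_0,Q]$, and $[T_0,Q]\leq S$. Hence $T_0\leq D$. The lemma now follows from~(A).
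\end{proof}

We shall repeatedly use the fact that a subgroup of odd index in a group $M$ contains $O_2(M)$.

\begin{Lemma}\label{Odd}
Let $S$ be of Lie type with $q$ odd, and let $S\leq X\leq\Aut(S)$ with $X/S$ a $2$-group. Let $K$ be a maximal subgroup of $X$ of odd index, and put $M=K\cap S$.

{\rm(1)} If $S$ is neither $D_4(q)$ nor $\PSL_n^\pm(q)$ with $n\geq3$, then one of the following holds:
\begin{itemize}
\item[{\rm(a)}] up to conjugacy in $\Aut(S)$, $M$ is the normalizer in $S$ of the standard subgroup of the same type over $\mathbb F_{q_1}$, where $q=q_1^r$ for an odd prime~$r$;
\item[{\rm(b)}] $S$ is symplectic or orthogonal, and $M$ is the stabilizer of a nondegenerate subspace or of an orthogonal decomposition of the natural module;
\item[{\rm(c)}] $O_2(M)\ne1$;
\item[{\rm(d)}] $S=E_6(q)$, $M$ is parabolic, and $O_2(M/O_p(M))\ne1$;
\item[{\rm(e)}] $S$ is $\PSL_2(q)$, $\Omega_7(q)$, $G_2(q)$ or ${}^3D_4(q)$, and $M^{\Aut(S)}$ consists of at most two $S$-classes.
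\end{itemize}

{\rm(2)} If $S=D_4(q)$, then $M^{\Aut(S)}=M^S$, or $M\cong2^6.\Alt_8$, or $M\cong\Omega_8^+(2)$. In the last case $M^{\Aut(S)}$ consists of exactly four $S$-classes.
\end{Lemma}

\begin{proof}
This is the list in the main theorem of \cite{LS}, with its entries grouped as follows.

Item (c) contains the dihedral groups, $\Alt_4$ and $\Sym_4$ in $\PSL_2(q)$, and $2^4.\Alt_5$ in $\mathrm{PSp}_4(q)$. In exceptional groups it contains the involution centralizers, the normalizers of tori of even order, $2^3.\SL_3(2)<G_2(q)$, and the normalizers of the subsystem subgroups $D_4$ (in $F_4$ and $E_6^\pm$), $A_1^3D_4$ and $A_1^7$ (in $E_7$), $D_4^2$ and $A_1^8$ (in $E_8$). These subsystem subgroups have centers of even order.

In (d) the Levi factor has type $D_5$ and a central involution; see also \cite[Lemma~11]{KMR}.

Item (e) contains $\Alt_5$ and $\PGL_2(\sqrt q)$ in $\PSL_2(q)$, the subgroups $\Omega_7(2)<\Omega_7(p)$, $G_2(2)<G_2(p)$, $G_2(q)<{}^3D_4(q)$, and the normalizers of $\SL_3^\pm(q)$ in $G_2(q)$ and ${}^3D_4(q)$. Their numbers of classes are tabulated in \cite[Chapter~8]{BHR}.

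In (2) the first alternative covers the subfield subgroups as in (a) and the types $\mathrm O_4^+(q)\wr\Sym_2$ and $\mathrm O_2^\pm(q)\wr\Sym_4$. For the action of $\Aut(S)$ on the classes see \cite{Kl} or \cite[Table~8.50]{BHR}.
\end{proof}

The first half of the next proof is reduction of a linear group modulo a prime, a classical device (compare \cite{Rob}).

\begin{Lemma}\label{Rad}
Let $q$ be odd, and let $S$ be $\PSL_n^\pm(q)$ with $n\geq3$, or $E_6^\pm(q)$. Then $O_2(H)\ne1$ for every $p'$-subgroup $H$ of odd index in~$S$.
\end{Lemma}

\begin{proof}
Let $S=\PSL_n^\pm(q)$, and let $L$ be the preimage of $H$ in $\SL_n^\pm(q)$. The natural subgroup $\SL_3^\pm(q)$ has a cyclic subgroup of order $q^2-1$, and hence an element $y$ of order $8$. This element has at most four distinct eigenvalues, and $y^4$ is not scalar. By Sylow's theorem we may assume $y\in L$.

Since $L$ is a $p'$-group, its natural representation lifts to a faithful representation in characteristic zero, in which $y$ still has at most four distinct eigenvalues. Realize it over the valuation ring $R$ of a finite extension of $\mathbb Q_2$ containing the eighth roots of unity, and let $\mathfrak m$ be the maximal ideal of $R$. These roots are congruent to $1$ modulo $\mathfrak m$. Reducing the minimal polynomial of $y$ therefore gives
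$$y^4-1\equiv(y-1)^4\equiv0\pmod{\mathfrak m}.$$
The kernel of $\GL_n(R)\to\GL_n(R/\mathfrak m)$ is a pro-$2$ group. Thus $y^4\in O_2(L)$, and $O_2(H)\ne1$.

For $S=E_6^\pm(q)$ use induction on $q$. Let $M\geq H$ be a maximal subgroup of $S$, and apply Lemma~\ref{Odd} with $X=S$. In case (c) we have $1\ne O_2(M)\leq O_2(H)$. In case (d) the same reasoning applies to $M/O_p(M)$, in which $H$ embeds with odd index. In case (a) there is $S_1\unlhd M$ isomorphic to $E_6^\pm(q_1)$, and by induction $1\ne O_2(H\cap S_1)\leq O_2(H)$.
\end{proof}

\begin{Lemma}\label{Key}
Let $2\in\pi$ and $S\leq G\leq\Aut(S)$. Suppose that a Sylow $2$-subgroup $P$ of $G$ normalizes $H\in\Hall_\pi(S)$, and that no class of $\pi$-Hall subgroups of $S$ is $G$-invariant. Then there is a $P$-invariant subgroup $M$ with $H\leq M<S$ and $M^G=M^S$.
\end{Lemma}

\begin{proof}
Clearly $H\ne S$. Since $G=P(G\cap\Gamma)$, it is enough to find a $P$-invariant $M$ with $H\leq M<S$ and $M^\Gamma=M^S$. If $\Gamma=S$, take $M=H$. So let $S$ be of Lie type. We note that $q+1$ divides the index of every proper parabolic subgroup of $D_4(q)$, since the maximal ones have indices
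$$\frac{(q^4-1)(q^3+1)}{q-1}\quad\text{and}\quad\frac{(q^6-1)(q^2+1)^2}{q-1}.$$

{\it Case $1$: $p\in\pi$.} Then $H$ contains a Sylow $p$-subgroup $U$ of $S$. By Lemma~\ref{Par}, $M=\langle H,N_S(U)\rangle$ is a proper parabolic subgroup. By Sylow's theorem in $H$ it does not depend on the choice of $U$, so it is $P$-invariant. If $S\ne D_4(q)$, apply (A). If $S=D_4(q)$, then $q+1$ divides $|S:H|$ and hence does not divide $|H|$. Lemma~\ref{Par} gives $M=N_S(U)$, and again $M^\Gamma=M^S$.

\smallskip
From now on $p\notin\pi$, so $q$ is odd and $H$ is a $p'$-group. As $H(P\cap S)$ is a $\pi$-group, we have $HP\cap S=H$. Hence $HP$ lies in a maximal subgroup $K$ of $SP$. The subgroup $M=K\cap S$ is $P$-invariant, satisfies $H\leq M<S$, and is of the kind considered in Lemma~\ref{Odd}.

\smallskip
{\it Case $2$: $p\notin\pi$ and $S\ne D_4(q)$.} If $O_2(H)\ne1$, replace $M$ by $N_S(O_2(H))$ and apply Lemma~\ref{Cent}. Let $O_2(H)=1$. By Lemma~\ref{Rad}, both (B) and Lemma~\ref{Odd}(1) apply to $S$, and items (c) and (d) do not occur. We check that $M^\Gamma=M^S$ in the other three.

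In (a), some $\Aut(S)$-conjugate of $M$ is $\varphi$-invariant. This suffices because $\Gamma=S\langle\varphi\rangle$ is normal in $\Aut(S)$.

In (b), write the natural module as $V_1\perp\dots\perp V_k$, using either the given decomposition or the given subspace and its orthogonal complement. A nonsquare of $\mathbb F_{q_0}$ remains a nonsquare in $\mathbb F_q$, so each $V_i$ has a basis with Gram matrix over $\mathbb F_{q_0}$. Raising coordinates to the power $q_0$ induces an automorphism $\psi$ of $S$ that normalizes $M$. Both $\psi$ and its image modulo $S$ have order $m=|\Gamma:S|$. Hence $\Gamma=S\langle\psi\rangle$, as required.

In (e), automorphisms of odd order act trivially on a set of at most two classes.

\smallskip
{\it Case $3$: $p\notin\pi$ and $S=D_4(q)$.} By Lemma~\ref{Odd}(2) we need only exclude $M\cong2^6.\Alt_8$ and $M\cong\Omega_8^+(2)$. In these cases $H/O_2(M)$ has odd index in $\Alt_8\cong\SL_4(2)$ or in $\Omega_8^+(2)$. It is therefore parabolic, since the Borel subgroups of these groups are their Sylow $2$-subgroups. Also $H$ is not a $2$-group, as $H^G\ne H^S$. So $3$ divides $|H|$. Then $p\ne3$, and $3^5$ divides
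$$|S|=\tfrac14q^{12}(q^2-1)(q^4-1)^2(q^6-1),$$
and hence divides $|H|$. This rules out $2^6.\Alt_8$. The group $\Omega_8^+(2)$ has order $2^{12}\cdot3^5\cdot5^2\cdot7$, and its proper parabolic subgroups have index divisible by $3$. Thus $H=M$, and $G$ permutes the four classes of $\pi$-Hall subgroups that make up $M^{\Aut(S)}$. Since $P$ fixes $H^S$, the $G$-orbit of this class has length $1$ or $3$. Either way $G$ fixes one of the four classes, contrary to the hypothesis.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{Two}]
Let the Sylow $2$-subgroup $P$ of $G$ normalize $H\in\Hall_\pi(A)$. We use induction on $|A|$. The claim is clear for abelian~$A$.

Suppose that $1<N<A$ for some $N\unlhd G$. As $P$ normalizes $H\cap N$ and $HN/N$, induction gives $V\in\Hall_\pi(N)$ and $X/N\in\Hall_\pi(A/N)$ with
$$G=NN_G(V)=AN_G(X).$$
Put $K=N_G(X)\cap N_G(V)$. Then $N_G(X)=NK$, so $G=AK$. By Lemma~\ref{Norm}, the normal subgroup $N_X(V)$ of $K$ satisfies $C_\pi$, and a $\pi$-Hall subgroup $W$ of it belongs to $\Hall_\pi(X)\subseteq\Hall_\pi(A)$. Hence $K=N_X(V)N_K(W)$ and $G=AN_G(W)$.

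We may now assume that $A$ is a minimal normal subgroup, say $A=S^{g_1}\times\dots\times S^{g_n}$ with $S$ nonabelian simple and $g_i\in G$. Suppose that $n>1$. Conjugating $P$ and $H$ simultaneously, we may assume that $P$ contains a Sylow $2$-subgroup of $N_G(S)$. That subgroup normalizes $H\cap S$, so by induction $U^{N_G(S)}=U^S$ for some $U\in\Hall_\pi(S)$. Let $g\in G$. If $S^{g_ig}=S^{g_j}$, then $g_igg_j^{-1}\in N_G(S)$, so $U^{g_ig}$ and $U^{g_j}$ are conjugate in $S^{g_j}$. Therefore the $A$-class of $U^{g_1}\times\dots\times U^{g_n}\in\Hall_\pi(A)$ is $G$-invariant.

Finally, let $A=S$. Factoring out $C_G(S)$, we may assume $G\leq\Aut(S)$. If the theorem fails, take $M$ as in Lemma~\ref{Key}. Then $P\leq N_G(M)$, $H\in\Hall_\pi(M)$ and $|M|<|S|$. By induction there is $W\in\Hall_\pi(M)\subseteq\Hall_\pi(S)$ with $N_G(M)\subseteq MN_G(W)$. But then $G=SN_G(M)=SN_G(W)$, a contradiction.
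\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $T\in\Hall_\pi(G)$, so that $T\cap A\in\Hall_\pi(A)$. If $2\notin\pi$, then $G=AN_G(T\cap A)$ by Lemma~\ref{Basic}(3). If $2\in\pi$, then $T$ contains a Sylow $2$-subgroup of $G$. It normalizes $T\cap A$, and Theorem~\ref{Two} applies.

Now let $H\in\Hall_\pi(A)$ satisfy $G=AN_G(H)$, and take $X/A\in\Hall_\pi(G/A)$. By Lemma~\ref{Norm}, $N_X(H)$ contains a $\pi$-Hall subgroup of $X$, and this is a $\pi$-Hall subgroup of $G$. Thus $N_G(H)\in E_\pi$ and $|G:N_G(H)|$ is a $\pi'$-number, which gives $\Hall_\pi(N_G(H))\subseteq\Hall_\pi(G)$.
\end{proof}

\begin{proof}[Proof of the Corollary]
If $G\in E_\pi$, then $G/A\in E_\pi$, and $P\leq T$ for some $T\in\Hall_\pi(G)$. In this case $(T\cap A)P\in\Hall_\pi(AP)$. Conversely, let $G/A,AP\in E_\pi$, and choose $T\in\Hall_\pi(AP)$ containing $P$. Then $P$ normalizes $T\cap A$, so Theorem~\ref{Two} applies. The last paragraph of the preceding proof needs only $G/A\in E_\pi$, and it yields $G\in E_\pi$.
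\end{proof}

\begin{Rem}
A reader who takes \cite{Num} for granted, as \cite{Frat} does, can replace Lemmas~\ref{Par}--\ref{Key} in the proof of Theorem~\ref{Main} by a few lines (compare \cite[Lemma~10]{Ex}). Run the same induction with the hypothesis that, for each $r\in\pi$, every $r$-subgroup of $G$ normalizes a $\pi$-Hall subgroup of $A$. This holds when $G\in E_\pi$, and passes to the pairs $(G,N)$, $(G/N,A/N)$ and $(N_G(S),S)$. For simple $A$, by \cite[Theorem~1.1, Lemma~8.2]{Num}, the number $k$ of classes of $\pi$-Hall subgroups is a $\pi$-number in $\{1,2,3,4,9\}$, and one class is $\Aut(A)$-invariant if $k=9$. If $k\in\{2,3,4\}$, then $k$ is a power of some $r\in\pi$. A Sylow $r$-subgroup of $G$ fixes a class, so some $G$-orbit has length prime to $r$, namely $1$ or $k-1$. Hence $G$ fixes a class.
\end{Rem}

\end{document}
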